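# Anderson acceleration is not locally convergent

Claude

*Autonomous unpublished manuscript*

**Abstract.** The local convergence theorems for Anderson acceleration AA($m$) with $m\ge2$ either assume that its least-squares problems remain well behaved or modify the algorithm. We show that this cannot be avoided. For every $n\ge m\ge 2$ there is a $C^\infty$ contraction of $\mathbb R^n$, with arbitrarily small Lipschitz constant, for which AA($m$) diverges to infinity from an open set of starting points that has density one at the fixed point. Every least-squares problem along these runs has a unique solution. Divergence from arbitrarily close points occurs for every contractive Jacobian with a real eigenvalue, for strongly convex minimization, and for full memory. Moreover, for every $C^2$ map satisfying an explicit nondegeneracy condition, the third iterate is unbounded on every neighborhood of the fixed point. Finally, we determine what the unmodified method does guarantee: it reduces a small residual $\varepsilon$ to $O(\varepsilon^2)$, and in the worst case no further.

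## 1. The problem and the results

Let $g$ be a map on a real Hilbert space $H$, with a fixed point that we place at $0$. Write $f(x)=g(x)-x$, $f_k=f(x_k)$, and $\ell(k)=\max\{0,k-m\}$. Starting from one point $x_0$, Anderson acceleration [1], also known as DIIS or Pulay mixing [14], computes for $k\ge0$

$$
\alpha^k\in\operatorname*{argmin}_{\sum_j\alpha_j=1}\Big\|\sum_{j=\ell(k)}^k\alpha_jf_j\Big\|,
\qquad
x_{k+1}=\sum_{j=\ell(k)}^k\alpha_j^k\,(x_j+f_j).
\tag{1}
$$

In particular $x_1=g(x_0)$. The value $m=\infty$ means full memory.

**The local convergence problem.** If $g$ is a smooth contraction, does AA($m$) converge from every starting point sufficiently close to the fixed point?

### Previously known results

For $m=1$ the answer is yes [12, 15, 17].

For $m\ge2$, Toth and Kelley [17, Theorem 2.3] proved local r-linear convergence *assuming* that $\|\alpha^k\|_1$ is uniformly bounded. Other analyses assume a coefficient bound or quantitative independence of the stored vectors [4, 12, 16], or change the algorithm to enforce such a condition [2, 3, 7, 9]. As Chupin, Dupuy, Legendre and Séré [3] point out, for the standard algorithm these assumptions can only be checked a posteriori.

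Mai and Johansson [10] showed that AA(1) need not converge globally. For $m\ge2$ the two strongest negative results are recent.

* Quartz, Liu and De Sterck [15, Theorem 2] construct, for each $m\ge2$ and $q\in(0,1)$, a smooth $q$-Lipschitz map on $\mathbb R^m$ and *one* starting point from which AA($m$) diverges with unique weights. This disproves global convergence. It does not decide the local problem, in which the map is fixed before the starting point approaches the solution.
* Lerman and Zhang [9, Proposition S7.2] give a scalar map for which adversarial choices among *nonunique* minimizers diverge from arbitrarily close starting points. They note that this does not settle the behavior of a prescribed selection rule, such as the minimum-norm rule.

### New results

Call a run *regular* if $f_{\ell(k)},\dots,f_k$ are affinely independent for every $k$. Then every minimizer in (1) is unique, so all selection rules produce the same run. Call $x_0$ an *escaping point* if its run is regular and $\|x_k\|^{1/k}\to\infty$.

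A smooth map is *flat* at $0$ if it vanishes there with all its derivatives. We write $B_r$ for the open ball of radius $r$ about $0$, and $|E|$ for the Lebesgue measure of a set $E$.

**Theorem 1 (divergence from most nearby points).** Let $n\ge m\ge2$ and $q,\eta\in(0,1)$. There is a $C^\infty$ map $g:\mathbb R^n\to\mathbb R^n$, flat at $0$ and with $\sup\|g'\|\le q$, that has an open set $\Omega$ of escaping points for AA($m$) satisfying

$$
\frac{|\Omega\cap B_r|}{|B_r|}\ge1-\eta\quad(0<r\le1),
\qquad
\lim_{r\to0}\frac{|\Omega\cap B_r|}{|B_r|}=1 .
$$

For this map, plain fixed-point iteration converges from every point, with order higher than any power. The dimension $n=m$ is the smallest in which a regular run is possible.

The next theorem shows that the failure is not tied to a special Jacobian.

**Theorem 2 (prescribed Jacobian).** Let $2\le m\le\infty$ and $\dim H\ge m$. Let $M$ be a linear operator on $H$ with $\|M\|<1$ and a real eigenvalue $\lambda$, and let $0<\sigma<1-\|M\|$.

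(a) There is a $C^\infty$ function $\psi$, flat at $0$, such that $g=M+\nabla\psi$ satisfies $\sup\|g'-M\|\le\sigma$ and has a sequence of escaping points tending to $0$.

(b) If $\lambda\ne0$, there is a map $g$ with Lipschitz derivative, $g(0)=0$, $g'(0)=M$ and $\sup\|g'-M\|\le\sigma$, that has a sequence of escaping points tending to $0$ whose runs all satisfy $\inf_k\|f_k\|\ge c_0\|f_0\|^2$, with one constant $c_0>0$.

If $M$ is self-adjoint, the map in (a) is a gradient step for the smooth strongly convex function $\frac12\langle(I-M)x,x\rangle-\psi(x)$.

The maps in Theorems 1 and 2 are specially constructed. Instability, however, needs no construction.

**Theorem 3 (generic instability).** Let $g$ be $C^2$ near its fixed point $0\in\mathbb R^n$, let $M=g'(0)$, and let $I-M$ be invertible. Suppose $M$ has an algebraically simple real eigenvalue $\lambda\ne0$ whose eigenvector $v$ satisfies

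$$g''(0)[v,v]\notin\mathbb Rv .$$

Then for all $2\le m\le\infty$ and $r,L>0$ there is a nonempty open set of starting points for which $x_0,x_1,x_2\in B_r$, the residuals $f_0,f_1,f_2$ are affinely independent, and

$$\|x_3\|>L,\qquad \|\alpha^2\|_1>L .$$

The hypothesis holds for an open dense set of pairs $(g'(0),g''(0))$ when $n\ge3$ is odd, and likewise among gradient maps in every dimension $n\ge2$. A simple example is $g(a,b)=(a/2,a^2)$. For all such maps, no bound of Toth–Kelley type holds on any neighborhood of the solution.

Our last theorem is a positive result with no assumption on the run.

**Theorem 4 (what is guaranteed).** Let $g(0)=0$. Suppose that on $B_R$ the derivative $g'$ is $\gamma$-Lipschitz and $\|g'\|\le q$. Let $0<q<\rho<1$ and $1\le m<\infty$, and put

$$
\kappa=\frac{2\rho}{1-\rho},\qquad A=\sum_{j=0}^m\kappa^j,\qquad K=\frac{\gamma\rho A^2}{(\rho-q)(1-q)^2}.
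$$

Let $x_0\in B_R$ satisfy $A\|f_0\|<(1-q)R$. Let $k_*\le\infty$ be the first $k$ with $\|f_{k+1}\|\le K\|f_{\ell(k)}\|^2$. Then:

* for $k\le k_*$, the minimizer $\alpha^k$ is unique, $\|\alpha^k\|_1\le A$, and $x_{k+1}\in B_R$;
* for $k<k_*$, we have $\|f_{k+1}\|\le\rho\|f_k\|$.

In particular, for every $k$ there is $j\le k$ with $\|f_j\|\le\max\{\rho^k\|f_0\|,\,K\|f_0\|^2\}$.

By Theorems 2(b) and 4, for finite $m\ge2$ and contractions with Lipschitz derivative, the worst-case residual attainable by AA($m$) has exact order $\|f_0\|^2$.

## 2. The multisecant viewpoint

Put $z_k=\sum_j\alpha_j^kx_j$ and $r_k=\sum_j\alpha_j^kf_j$. Then

$$
x_{k+1}=z_k+r_k,\qquad \langle r_k,f_j\rangle=\|r_k\|^2\quad(\ell(k)\le j\le k).
\tag{2}
$$

The second condition characterizes $r_k$ among the points of the affine hull of $f_{\ell(k)},\dots,f_k$.

A *multisecant matrix* is a linear map $B$ with $B(x_i-x_j)=f_i-f_j$ on the window [5]. For any such $B$ we have $r_k=f_k+B(z_k-x_k)$. So an Anderson step is exactly a minimal-residual step for a linear model, followed by a fixed-point step for that model.

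This is the key idea of Feng, Laiu and Strohmer [6]. For the alternating Anderson–Picard method they identify the step with GMRES for any multisecant matrix. They show that some such matrix lies within $O(\operatorname{cond}(S)\|f\|)$ of the Jacobian, where $S$ is the matrix of stored steps. Local convergence follows if $\operatorname{cond}(S)$ stays bounded.

Our constructions can be described in similar terms. For Theorems 1 and 2 we prescribe the minimal residuals, solve for the secant data, and only then construct $g$. For Theorem 3 we start where $\operatorname{cond}(S)\|f\|$ has order one, and the multisecant matrix tends toward singularity.

Several ideas are borrowed. Prescribing GMRES residuals is in the spirit of [8], and interpolating a prescribed run is in the spirit of [13]. Lemma 1 exploits the scalar nonuniqueness also used in [9]. Loss of general position is a classical danger for the multivariate secant method [11, Chapter 11]. There the whole initial history can be chosen freely, whereas here only $x_0$ can.

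## 3. A regular divergent run near a line

A *regular orbit* is a sequence of pairs $(x_k,f_k)$ in $H$ that satisfies (1) and has affinely independent residuals in every window. No map is involved in this definition. If a map satisfies $g(x_k)=x_k+f_k$ for all $k$, then the orbit is its AA($m$) run from $x_0$. Applying a positive multiple of an orthogonal operator to a regular orbit gives another regular orbit.

Fix $\lambda\in(-1,1)$. For $\varepsilon>0$ set

$$
\mu=\lambda+\varepsilon,\qquad \nu=-\frac{\mu\varepsilon}{1-2\mu+\lambda\mu}.
$$

As $\varepsilon\to0$ the denominator tends to $(1-\lambda)^2$, so $\nu/\mu\to0$. We always take $\varepsilon$ small enough that the denominator is positive and $0<|\nu|<|\mu|<1$.

Choose positive numbers $T_i$ with

$$
T_0=1,\qquad |\nu|T_{i+1}>T_i .
\tag{3}
$$

Define scalar positions and residuals by

$$
(t_{3i},t_{3i+1},t_{3i+2})=T_i\,(1,\mu,\nu),\qquad
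\phi_k=\begin{cases}(\mu-1)t_k,&3\mid k,\\ (\lambda-1)t_k,&3\nmid k.\end{cases}
$$

The numbers $|t_k|$ are distinct and at least $|\nu|$. Also $0<|\phi_k|\le2|t_k|$ and $t_1=t_0+\phi_0$.

**Lemma 1.** For each $k\ge1$ there are weights $a_j^k$, supported on $\{k-2,k-1,k\}$, such that

$$
\sum_ja_j^k=1,\qquad \sum_ja_j^k\phi_j=0,\qquad \sum_ja_j^kt_j=t_{k+1},\qquad a_k^k\ne0 .
\tag{4}
$$

If $k\equiv1\pmod 3$, they are supported on $\{k-1,k\}$.

*Proof.* Write $P_k=(t_k,\phi_k)$ and $Z_k=(t_k,0)$. We must express $Z_{k+1}$ as an affine combination of the permitted $P_j$, with nonzero weight on $P_k$.

Let $k=3i+1$. The line through $P_{k-1}$ and $P_k$ is neither horizontal nor vertical. It meets the horizontal axis at

$$\frac{t_{k-1}\phi_k-t_k\phi_{k-1}}{\phi_k-\phi_{k-1}}=\nu T_i=t_{k+1}.$$

The weight on $P_k$ is nonzero because $\phi_{k-1}\ne0$.

Let $k=3i+2$. The line through $P_{k-2}$ and $P_{k-1}$ is the one just considered, and it passes through $Z_k$. It misses $P_k$ because $\phi_k\ne0$. It misses $Z_{k+1}$ because $t_{k+1}\ne t_k$.

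Let $k=3i+3$. The line through $P_{k-2}$ and $P_{k-1}$ is $\phi=(\lambda-1)t$. It too misses both $P_k$ and $Z_{k+1}$.

In the last two cases, take the barycentric coordinates of $Z_{k+1}$ in the nondegenerate triangle $P_{k-2}P_{k-1}P_k$. The last coordinate is nonzero because $Z_{k+1}$ is off the opposite line. ∎

Fix a unit vector $v$, and set $x_0=v$, $f_0=\phi_0v$, $x_1=\mu v$. Given vectors $p_k,p_k'$ for $k\ge1$, define $f_k$ and $x_{k+1}$ recursively by

$$
\sum_ja_j^kf_j=p_k,\qquad x_{k+1}=\sum_ja_j^kx_j+p_k' .
\tag{5}
$$

The weights may be enormous. Nevertheless, the two-point steps keep the relative effect of each perturbation bounded for all time.

**Lemma 2.** There are finite constants $C_i$, independent of all $p_k$ and $p_k'$, such that for all $k$

$$
\|x_k-t_kv\|+\|f_k-\phi_kv\|\le|t_k|\sum_{i=1}^kC_i\,(\|p_i\|+\|p_i'\|).
$$

*Proof.* By (4) and linearity,

$$f_k=\phi_kv+\sum_{i\ge1}F_{ki}\,p_i,\qquad x_k=t_kv+\sum_{i\ge1}X_{ki}\,p_i',$$

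with scalars $F_{ki},X_{ki}$ that vanish for $i>k$. Fix $i$ and drop it from the notation. For $k>i$ we have $\sum_ja_j^kF_j=0$ and $X_{k+1}=\sum_ja_j^kX_j$.

Choose $e>i$ with $e\equiv1\pmod3$. The relations at step $e$ use only the indices $e-1$ and $e$. Hence $(F_{e-1},F_e)=c(\phi_{e-1},\phi_e)$ for some $c$. Since $t_{e-1}\ne t_e$, there are also $b,b'$ with $X_j=b+b't_j$ for $j=e-1,e$.

No step $k\ge e$ uses an index below $e-1$. Induction and (4) therefore give $F_k=c\phi_k$ and $X_k=b+b't_k$ for all $k\ge e-1$. Since $|\phi_k|\le2|t_k|$ and $|t_k|\ge|\nu|$, the ratios $F_k/t_k$ and $X_k/t_k$ are bounded in $k$. ∎

**Lemma 3.** Let $2\le m\le\infty$ and $\dim H\ge m$. For every $\delta>0$ there is a regular orbit with $x_0=v$ and

$$
\|x_k-t_kv\|+\|f_k-\phi_kv\|\le\delta|t_k|\qquad(k\ge0).
\tag{6}
$$

*Proof.* We choose $p_k,p_k'$ successively with $C_k(\|p_k\|+\|p_k'\|)\le2^{-k}\delta$. Then (6) follows from Lemma 2.

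We maintain the following property: after step $k$, the latest $\min\{k+1,m\}$ residuals are linearly independent. This property and (1) hold for $k=0$. Since $m\ge2$, the support of $a^k$ always lies in the window.

*Case $1\le k<m$.* Let $s$ be the point of least norm in the affine hull of $f_0,\dots,f_{k-1}$. It is nonzero by linear independence, and $\langle s,f_j\rangle=\|s\|^2$ for $j<k$. Since $\dim H>k$, we can choose $e$ orthogonal to $f_0,\dots,f_{k-1}$ with $\|e\|=\|s\|$. For small $\tau>0$ put

$$p_k=p_k'=r:=\frac{\tau(\tau s+e)}{1+\tau^2}.$$

For $j<k$ we have $\langle r,f_j\rangle=\tau^2\|s\|^2/(1+\tau^2)=\|r\|^2$. Taking the inner product of the first equation in (5) with $r$ gives

$$(1-a_k^k)\|r\|^2+a_k^k\langle r,f_k\rangle=\|r\|^2 .$$

So $\langle r,f_k\rangle=\|r\|^2$ as well. By (2), the weights $a^k$ minimize, and $r_k=r$. The vector $f_k$ has a nonzero component along $e$, so $f_0,\dots,f_k$ are linearly independent. The second equation in (5) is the update $x_{k+1}=z_k+r_k$.

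*Case $k\ge m$.* Let $\alpha$ be $(1-\tau)a^k$ plus a weight $\tau$ at the index $k-m$. For all sufficiently small $\tau>0$, both $\alpha_{k-m}$ and $\alpha_k$ are nonzero. Put

$$
p_k=-\frac{\tau}{1-\tau}f_{k-m},\qquad p_k'=\tau\Big(x_{k-m}-\sum_ja_j^kx_j\Big).
$$

Then (5) reads $\sum_j\alpha_jf_j=0$ and $x_{k+1}=\sum_j\alpha_jx_j$.

Since $f_{k-m},\dots,f_{k-1}$ are linearly independent, every linear relation among $f_{k-m},\dots,f_k$ is a multiple of $\alpha$. Because $\sum_j\alpha_j=1$, these residuals are affinely independent, and $\alpha$ is the unique minimizer. Thus (1) holds. Because $\alpha_{k-m}\ne0$, the vectors $f_{k-m+1},\dots,f_k$ are linearly independent.

In both cases $p_k,p_k'\to0$ as $\tau\to0$, so the required smallness can be achieved. ∎

Suppose now that $Mv=\lambda v$ and $\|M\|<1$. A map $g=M+h$ realizes this orbit exactly when $h(x_k)=\xi_k$ for all $k$, where

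$$
\xi_k:=x_k+f_k-Mx_k=(t_k+\phi_k-\lambda t_k)v+(I-M)(x_k-t_kv)+(f_k-\phi_kv).
$$

The first term equals $\varepsilon t_kv$ if $3\mid k$, in which case $|t_k|\ge1$. Otherwise it vanishes. Hence (6) gives, for all $k\ge0$ and $s\ge1$,

$$
|t_k|^{-s}\|\xi_k\|\le\varepsilon+2\delta|\nu|^{1-s}.
\tag{7}
$$

The parameters are chosen in the order $\varepsilon$, then $(T_i)$, then $\delta$. So the right side of (7) can be made arbitrarily small for any finite range of $s$.

## 4. Proof of Theorem 1

The maps in this section and the next are built in stages $j=1,2,\dots$, using two elementary devices.

**Summation.** Suppose each $h_j$ is smooth, vanishes near $0$, and satisfies

$$
\sup\|D^sh_j\|\le2^{-j}\sigma\qquad(1\le s\le j).
\tag{8}
$$

Then $h=\sum_jh_j$ converges with all derivatives, uniformly on bounded sets. So $h$ is smooth and flat at $0$, with $\sup\|h'\|\le\sigma$. If every $h_j$ is a gradient, then so is $h$: sum the potentials that vanish at $0$.

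**Placement.** For $p\ge1$ let $\mathcal A_p=\{2^{2^p}<\|x\|<2^{2^{p+1}}\}$. Partition the positive integers into infinite sets $\mathcal N_1,\mathcal N_2,\dots$. The ratio of the outer to the inner radius of $\mathcal A_p$ tends to infinity. So for any $E\subset B_2$ that is bounded away from $0$, we can choose $T_1,T_2,\dots$ with

$$
T_iE\subset\mathcal A_{p_i},\qquad p_1<p_2<\cdots\ \text{ in }\mathcal N_j .
\tag{9}
$$

If $E$ contains the spheres of radii $b$ and $|\nu|b$ for some $b$, then (3) follows.

We now take $M=0$, $\lambda=0$ and $\sigma=q$. The plan is to realize a rotated and scaled copy of one orbit from each point of most of a thin shell.

**Frames and shells.** Let $\Gamma=\{tv:t\ge0\}$, a null set. For $x\notin\Gamma$, let $R(x)$ be $\|x\|$ times the hyperplane reflection that exchanges $v$ and $x/\|x\|$. Then $R$ is smooth off $\Gamma$ and $R(x)v=x$.

For a large integer $J$, set

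$$
b_j=\frac{J}{J+j-1},\qquad S_j=\{b_{j+1}\le\|x\|\le b_j\},\qquad w_j=\Big(\frac{b_j}{b_{j+1}}\Big)^n-1 .
$$

The numbers $w_j$ decrease to $0$. Choose $J$ so that $w_1(3+w_1)\le\eta$. Each stage $j$ will *reserve* two small dilates of $S_j$.

**Stage $j$.** Let $V_j$ be the interior of $S_j$ with $\Gamma$ and all previously reserved shells removed. This set is open. Choose an open set $U_j$ with compact closure in $V_j$ and

$$|V_j\setminus U_j|\le w_j|S_j| .$$

Choose $\chi\in C_c^\infty(V_j)$ equal to $1$ on $U_j$, and let $W=\chi R$, extended by zero.

For a vector $\zeta$ put $\Psi_\zeta(x)=x+W(x)\zeta$. Choose $\delta_0>0$ so that $\|\Psi_\zeta'-I\|\le\frac12$ whenever $\|\zeta\|\le\delta_0$. Each such $\Psi_\zeta$ is a diffeomorphism of $\mathbb R^n$. It is the identity outside $\operatorname{supp}\chi$, so it maps $\operatorname{supp}\chi$ onto itself. By the chain rule there is a constant $C$, depending only on $W$, $\delta_0$ and $j$, such that

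$$\|D^s(W\circ\Psi_\zeta^{-1})\|\le C\qquad(1\le s\le j,\ \|\zeta\|\le\delta_0).$$

Next choose $\varepsilon$, and reserve $\mu S_j$ and then $\nu S_j$. Since $\mu\to0$ and $\nu/\mu\to0$ as $\varepsilon\to0$, we can require the following:

* $C\varepsilon\le2^{-j-1}q$;
* $\mu S_j\subset B_{b_{j+1}}$;
* each newly reserved shell has outer radius at most half the inner radius of every shell reserved before it.

Choose $(T_i)$ by (9) with $E=S_j\cup\mu S_j\cup\nu S_j$. Finally choose $\delta\le\delta_0$ with $2C\delta|\nu|^{1-j}\le2^{-j-1}q$, and take the orbit $(x_k,f_k)$ from Lemma 3.

Put $\zeta_k=x_k/t_k-v$, so that $\|\zeta_k\|\le\delta$. Define

$$
h_{jk}(y)=W\big(\Psi_{\zeta_k}^{-1}(y/t_k)\big)\,\xi_k,\qquad h_j=\sum_{k\ge0}h_{jk}.
$$

The support of $h_{jk}$ lies in $t_k\operatorname{supp}\chi$. This set lies in $V_j$ for $k=0$, in a reserved shell for $k=1,2$, and in an annulus assigned to stage $j$ for $k\ge3$. The shells $S_j,\mu S_j,\nu S_j$ are disjoint, and all shells reserved at stages $i\ge j$ lie in $B_{b_{j+1}}$. Hence the supports are pairwise disjoint over all pairs $(j,k)$.

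For fixed $j$ the sum is locally finite and vanishes near $0$. For $1\le s\le j$, (7) gives

$$\|D^sh_{jk}\|\le C|t_k|^{-s}\|\xi_k\|\le2^{-j}q .$$

Thus (8) holds. So $g=\sum_jh_j$ is smooth and flat at $0$, and $\sup\|g'\|\le q$.

**Every point of $U_j$ escapes.** For $x\in U_j$,

$$t_k\Psi_{\zeta_k}(x)=t_kx+R(x)(x_k-t_kv)=R(x)x_k .$$

This point lies in $t_k\operatorname{supp}\chi$, where $g=h_{jk}$. Therefore

$$g\big(R(x)x_k\big)=R(x)\xi_k=R(x)x_k+R(x)f_k .$$

So the regular orbit $(R(x)x_k,R(x)f_k)$ is the AA($m$) run from $R(x)v=x$. By (9), its $k$th point has norm greater than $2^{2^{\lfloor k/3\rfloor}}$ for $k\ge3$. Hence $\Omega=\bigcup_jU_j$ is an open set of escaping points.

**Density.** Let $b_{j+1}<r\le b_j$. Up to a null set, $B_r\setminus\Omega$ is covered by the sets $V_i\setminus U_i$ with $i\ge j$, together with the reserved shells that meet $B_r$.

The first family has total measure at most $w_j|B_{b_j}|\le w_j(1+w_j)|B_r|$.

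Let $i(r)$ be the first stage with a reserved shell that meets $B_r$. A shell reserved at stage $i$ with inner radius $a$ has measure $w_i|B_a|$. The inner radii of the shells meeting $B_r$ are less than $r$, and each is at most half the preceding one. So the second family has total measure at most $2w_{i(r)}|B_r|$. Consequently

$$\frac{|B_r\setminus\Omega|}{|B_r|}\le w_j(1+w_j)+2w_{i(r)}\le\eta .$$

As $r\to0$, both $j$ and $i(r)$ tend to infinity, so the middle expression tends to $0$. ∎

## 5. Proof of Theorem 2

Let $v$ be a unit eigenvector for $\lambda$. Put $\theta=(1+|\lambda|)/2$ and $c=(1-\theta)/4$, so that $\theta(1+2c)<1-2c$. We always take $\delta\le c$, and $\varepsilon$ small enough that $|\mu|\le\theta$ and $|\nu|\le\theta|\mu|$. Let $\chi(y)$ be a smooth function of $\|y\|^2$ that equals $1$ near $0$ and vanishes for $\|y\|\ge1$.

At stage $j$, choose $0<b\le2^{-j}$ so that $B_{2b}$ misses all shells used at earlier stages. Let

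$$S=\{(1-2c)b\le\|y\|\le(1+2c)b\}.$$

The shells $S,\mu S,\nu S$ are disjoint. Once $\varepsilon$ is fixed, choose $(T_i)$ by (9), with $E$ the union of these three shells. This stage uses the shells $t_kS$, which are disjoint from one another and from those of earlier stages.

For the orbit of Lemma 3, define

$$
\psi_{jk}(y)=\chi\Big(\frac{y-bx_k}{cb|t_k|}\Big)\,\langle b\xi_k,\,y-bx_k\rangle,\qquad h_j=\sum_k\nabla\psi_{jk}.
$$

By (6), $\psi_{jk}$ is supported in $t_kS$. Also $\nabla\psi_{jk}(bx_k)=b\xi_k$. So $g=M+\sum_jh_j$ realizes the regular orbit $(bx_k,bf_k)$, and $bv$ is an escaping point. By scaling and (7),

$$
\sup\|D^sh_j\|\le c_s\,b^{1-s}\big(\varepsilon+2\delta|\nu|^{1-s}\big)\qquad(s\ge1),
\tag{10}
$$

where $c_s$ depends only on $s$, $\lambda$ and $\chi$.

(a) After choosing $b$, choose $\varepsilon$ and then $\delta$ so that (10) implies (8). Summation gives the claim.

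(b) Instead take $\varepsilon=b$ and $\delta\le b|\nu|$, with $b$ so small that $3c_1b\le2^{-j}\sigma$. By (10), $\|h_j'\|\le2^{-j}\sigma$ and $\|h_j''\|\le3c_2$. The supports are disjoint, so every partial sum of $\sum_jh_j$ has a $3c_2$-Lipschitz derivative. These derivatives converge uniformly. Hence $g'$ is Lipschitz, $g'(0)=M$, and $\sup\|g'-M\|\le\sigma$.

Put $q=\|M\|+\sigma<1$. The run from $bv$ has initial residual of norm at most $2b$. All its residuals have norm at least

$$(1-q)\inf_k\|bx_k\|\ge\tfrac12(1-q)\,b|\nu| .$$

Finally, $|\nu|/b\to|\lambda|/(1-\lambda)^2>0$ as $b\to0$. This gives the constant $c_0$. ∎

## 6. Proof of Theorem 3

Normalize $\|v\|=1$. Let $P$ be the orthogonal projection onto $v^\perp$, and put

$$N=PM|_{v^\perp},\qquad Q=\tfrac12g''(0)[v,v],\qquad u=PQ\ne0 .$$

Then $PM=NP$. The hypotheses imply that $\lambda\ne1$ and that $N-\lambda I$ and $N-I$ are invertible.

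**The first two steps.** Start from $x_0=tv+t^2w$, where $t>0$ is small and $w$ ranges over a bounded subset of $v^\perp$. All error terms below are uniform in $w$. Taylor's theorem gives

$$
x_1=g(x_0)=Mx_0+t^2Q+o(t^2),\qquad g(x_1)=Mx_1+\lambda^2t^2Q+o(t^2).
$$

Thus $f_0=(\lambda-1)tv+O(t^2)$ and $f_1=\lambda(\lambda-1)tv+O(t^2)$, and

$$d:=f_1-f_0=(\lambda-1)^2tv+O(t^2).$$

The weights at step $1$ are therefore

$$
\alpha_0^1=\frac{\langle f_1,d\rangle}{\|d\|^2}=-\frac{\lambda}{1-\lambda}+O(t),\qquad \alpha_1^1=\frac1{1-\lambda}+O(t).
$$

It follows that $z_1=O(t^2)$ and $x_2=Mz_1-\lambda t^2Q+o(t^2)$. In particular $f_2=(M-I)x_2+O(t^4)=O(t^2)$.

Define

$$
y(w)=\frac{(N-\lambda I)w+u}{1-\lambda},\qquad \omega(w)=(N-I)y(w)-\lambda u .
$$

Projecting by $P$, and using $r_1=x_2-z_1$, we obtain

$$
Pz_1=t^2y+o(t^2),\qquad Pr_1=t^2\omega+o(t^2),
$$

$$
Pf_2=t^2(N-I)(Ny-\lambda u)+o(t^2)=t^2(N\omega+\lambda u)+o(t^2).
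\tag{11}
$$

These formulas show the mechanism. Every multisecant matrix sends $r_1=x_2-z_1$ to $f_2-r_1$. To leading order and modulo $v$, it therefore sends $\omega$ to $(N-I)\omega+\lambda u$. The true Jacobian sends $\omega$ to $(N-I)\omega$. The discrepancy $\lambda u$ does not vanish as $t\to0$, and we can choose $w$ so that it cancels the Jacobian term.

**Choosing $w$.** The map $w\mapsto\omega(w)$ is an affine bijection of $v^\perp$. Let $w_*$ solve

$$\omega(w_*)=\omega_*:=\lambda(I-N)^{-1}u\ne0 .$$

Let $\Pi$ be the orthogonal projection onto $d^\perp$, so that $\Pi f_1=r_1$. Write $f_2=\Pi f_2+bd$. Then $b=O(t)$ and $Pd=O(t^2)$, so $P\Pi f_2=Pf_2+O(t^3)$.

Set $s=t^3$. On the closed unit ball $D\subset v^\perp$ centered at $w_*$, define the continuous map

$$G_t(w)=t^{-2}P\big(\Pi f_2-(1-s)r_1\big).$$

By (11), as $t\to0$ it converges uniformly on $D$ to

$$
(N-I)\omega(w)+\lambda u=\Lambda(w-w_*),\qquad \Lambda=\frac{(N-I)^2(N-\lambda I)}{1-\lambda}.
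$$

The operator $\Lambda$ is invertible. So $w\mapsto w-\Lambda^{-1}G_t(w)$ maps $D$ into a ball of radius $o(1)$ about $w_*$. For all small $t$, Brouwer's theorem gives a zero $w_t$ of $G_t$, and $w_t\to w_*$.

Since $\langle v,d\rangle\ne0$, the projection $P$ is injective on $d^\perp$. Hence at $w=w_t$ we have exactly

$$
f_2=(1-s)r_1+bd,\qquad\text{where } Pr_1=t^2(\omega_*+o(1))\ne0 .
$$

**The third step.** We have $d\ne0$ and $\Pi(f_2-f_1)=-sr_1\ne0$, so $f_0,f_1,f_2$ are affinely independent. Moreover,

$$0=r_1+s^{-1}(f_2-r_1-bd).$$

The right side is an affine combination of $f_0,f_1,f_2$ with weight $s^{-1}=t^{-3}$ on $f_2$. Its weights are therefore the unique minimizer $\alpha^2$, and $r_2=0$. Applying the same weights to the iterates gives

$$
x_3=z_1+s^{-1}\big(x_2-z_1-b(x_1-x_0)\big)=z_1+s^{-1}(r_1-bf_0).
$$

Since $bPf_0=O(t^3)$, we conclude that

$$Px_3=t^{-1}(\omega_*+o(1)).$$

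As $t\to0$, the points $x_0,x_1,x_2$ tend to $0$, while $\|x_3\|$ and $\|\alpha^2\|_1$ tend to infinity. Affine independence is an open condition, under which the minimizers depend continuously on the data. So the strict inequalities in the theorem persist on a neighborhood of $x_0$. ∎

## 7. Proof of Theorem 4

The idea is that linear decrease itself forces the stored residuals to be independent. Chupin et al. [3] obtained a priori coefficient bounds in this spirit for their adaptive variants. We need one for the fixed window.

**Lemma 4.** Suppose $0<\|f_{j+1}\|\le\rho\|r_j\|$ for all $j<k$. Then $\alpha^k$ is unique and $\|\alpha^k\|_1\le A$.

*Proof.* The case $k=0$ is trivial. Let $k\ge1$ and $\ell=\ell(k)$. Given real numbers $s_\ell,\dots,s_{k-1}$, put

$$d_i=\sum_{j=\ell}^is_j(f_j-f_{j+1}),\qquad \beta_i=\frac{\|d_i\|}{\|r_i\|}\qquad(\ell\le i<k).$$

The window at step $i$ contains the indices $\ell,\dots,i$. So (2) gives

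$$\langle r_i,d_i\rangle=s_i\big(\|r_i\|^2-\langle r_i,f_{i+1}\rangle\big),$$

and hence $|s_i|\le\beta_i/(1-\rho)$. For $i>\ell$ we have $\|r_i\|\le\|f_i\|\le\rho\|r_{i-1}\|$, so

$$
\|d_{i-1}\|\le\|d_i\|+|s_i|(1+\rho)\|f_i\|\le\frac{2\beta_i}{1-\rho}\|f_i\|\le\kappa\beta_i\|r_{i-1}\| .
$$

Thus $\beta_{i-1}\le\kappa\beta_i$, and therefore

$$|s_i|\le\frac{\kappa^{k-1-i}\beta_{k-1}}{1-\rho}.$$

If $d_{k-1}=0$, then all $s_i$ vanish. This proves affine independence, and hence uniqueness.

Now choose the $s_i$ so that $d_{k-1}=r_k-f_k$. By (2), $\|d_{k-1}\|\le\|f_k\|\le\rho\|r_{k-1}\|$. Hence $|s_i|\le\kappa^{k-i}/2$, and $\|\alpha^k\|_1\le1+2\sum_i|s_i|\le A$. ∎

We prove Theorem 4 by induction on $k\le k_*$. Assume that $x_0,\dots,x_k\in B_R$ and that the hypothesis of Lemma 4 holds. The residual norms have decreased so far, and $\|f(x)\|\ge(1-q)\|x\|$ on $B_R$. So every iterate in the window has norm at most

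$$a:=\frac{\|f_{\ell(k)}\|}{1-q}.$$

Lemma 4 gives $\|x_{k+1}\|\le Aqa<R$.

Write $M=g'(0)$ and $h(x)=g(x)-Mx$, so that $\|h(x)\|\le\frac\gamma2\|x\|^2$. With $\bar h=\sum_j\alpha_j^kh(x_j)$, we have $x_{k+1}=Mz_k+\bar h$ and $r_k=(M-I)z_k+\bar h$. Therefore

$$f_{k+1}=Mr_k-\bar h+h(x_{k+1}),$$

and

$$
\|f_{k+1}\|\le q\|r_k\|+\gamma A^2a^2=q\|r_k\|+\Big(1-\frac q\rho\Big)K\|f_{\ell(k)}\|^2 .
$$

If $k<k_*$, then $K\|f_{\ell(k)}\|^2<\|f_{k+1}\|$. Substituting this gives

$$0<\|f_{k+1}\|\le\rho\|r_k\|\le\rho\|f_k\|,$$

which continues the induction.

For the last assertion of the theorem, take $j=k$ if $k\le k_*$, and $j=k_*+1$ otherwise. ∎

## 8. Consequences and scope

**Failure requires an unusually good step.** By Theorem 4, AA($m$) can lose local convergence only after it has essentially squared the residual within one window. Suppose that $K\|f_0\|\le\rho$ in addition, and that the method is restarted from $x_{k_*+1}$ whenever this happens. Then $\|f_{k_*+1}\|\le\rho\|f_0\|$, so Theorem 4 applies to each successive cycle, and the restarted method converges.

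**Constant damping does not help.** AA($m$) with damping $\beta\in(0,1]$ applied to $g$ is the iteration (1) applied to $(1-\beta)I+\beta g$. Apply Theorem 2(a) to $(1-\beta)I+\beta M$ with tolerance $\beta\sigma$, and divide the resulting perturbation by $\beta$. This gives the same conclusion for the damped method.

**Limits of the results.** All statements concern exact arithmetic, and the negative ones concern the iteration (1) without safeguards. The maps in Theorems 1 and 2 are not analytic. Theorem 3 does cover analytic and polynomial maps, but it asserts an arbitrarily large excursion, after which the run may return.

## References

1. D. G. Anderson, Iterative procedures for nonlinear integral equations, *J. ACM* 12 (1965).
2. X. Chen and C. T. Kelley, Convergence of the EDIIS algorithm for nonlinear equations, *SIAM J. Sci. Comput.* 41 (2019).
3. M. Chupin, M.-S. Dupuy, G. Legendre and É. Séré, Convergence analysis of adaptive DIIS algorithms with application to electronic ground state calculations, *ESAIM: M2AN* 55 (2021).
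4. C. Evans, S. Pollock, L. G. Rebholz and M. Xiao, A proof that Anderson acceleration improves the convergence rate in linearly converging fixed-point methods (but not in those converging quadratically), *SIAM J. Numer. Anal.* 58 (2020).
5. H. Fang and Y. Saad, Two classes of multisecant methods for nonlinear acceleration, *Numer. Linear Algebra Appl.* 16 (2009).
6. X. Feng, M. P. Laiu and T. Strohmer, Convergence analysis of the Alternating Anderson–Picard method for nonlinear fixed-point problems, arXiv:2407.10472.
7. C. Garner, G. Lerman and T. Zhang, Improved convergence factor of windowed Anderson acceleration for symmetric fixed-point iterations, arXiv:2311.02490.
8. A. Greenbaum, V. Pták and Z. Strakoš, Any nonincreasing convergence curve is possible for GMRES, *SIAM J. Matrix Anal. Appl.* 17 (1996).
9. G. Lerman and T. Zhang, When windowed Anderson acceleration converges faster, arXiv:2610.30073.
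10. V. V. Mai and M. Johansson, Anderson acceleration of proximal gradient methods, *ICML* (2020).
11. J. M. Ortega and W. C. Rheinboldt, *Iterative Solution of Nonlinear Equations in Several Variables*, Academic Press, 1970.
12. S. Pollock and L. G. Rebholz, Anderson acceleration for contractive and noncontractive operators, *IMA J. Numer. Anal.* 41 (2021).
13. M. J. D. Powell, Nonconvex minimization calculations and the conjugate gradient method, in *Numerical Analysis*, Lecture Notes in Math. 1066, Springer, 1984.
14. P. Pulay, Convergence acceleration of iterative sequences. The case of SCF iteration, *Chem. Phys. Lett.* 73 (1980).
15. T. Quartz, J. Liu and H. De Sterck, On the global convergence of Anderson acceleration, arXiv:2612.02735.
16. T. Rohwedder and R. Schneider, An analysis for the DIIS acceleration method used in quantum chemistry calculations, *J. Math. Chem.* 49 (2011).
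17. A. Toth and C. T. Kelley, Convergence analysis for Anderson acceleration, *SIAM J. Numer. Anal.* 53 (2015).
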